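\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\w{\omega}
\def\I{\mathcal{I}}

\begin{document}

\title{Nested core in Shapley-Scarf housing markets with indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In housing markets with indifferences, the rectified strong core of \cite{zhang} is nonempty, Pareto efficient, contained in the weak core, and equal to the strong core whenever that is nonempty. We determine how far this theorem can be sharpened. We propose two refinements that keep all four properties. The defensible core is defined by a blocking condition. It can be exponentially smaller than the rectified strong core and can be recognized in polynomial time, whereas recognizing the rectified strong core is coNP-complete. The nested core refines it further. It is the smallest Pareto efficient and indifference-closed solution that is extendable, a hereditary form of nonemptiness that the rectified strong core also satisfies. It consists exactly of the allocations indifferent to an outcome of generalized top trading cycles.
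\end{abstract}

\newpage

\section{Introduction}

The housing market of \cite{shapley} has an unusually clean cooperative theory when preferences are strict. The top trading cycles (TTC) algorithm finds the only allocation in the strong core, and this allocation weakly dominates every other \citep{roth}. With indifferences, the strong core can be empty, and the weak core can contain inefficient allocations. \cite{zhang} offers a remedy. He lets an agent who gains nothing from a deviation take part in it only when the deviating coalition owns the agent's entire indifference class. His main theorem states that the resulting \textit{rectified strong core} is nonempty and Pareto efficient, is contained in the weak core, and equals the strong core whenever the strong core exists. This paper asks how much sharper a solution with these properties can be.

There is room for improvement because the rectified strong core honors every outside option of an indifferent agent, including options that he could never exercise. One tie with an object that someone else needs is enough to keep him out of a blocking coalition. We take a different approach and ask who can resist a claim to an object. A group can do so if it meets two requirements. It must be \textit{self-sufficient}, meaning that its own endowments would sustain its current welfare. The object must also be \textit{indispensable} to it, meaning that without the object it could not sustain that welfare even if it had the rest of the market at its disposal.

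These requirements lead to two solutions. In the \textit{defensible core}, a coalition blocks when each member prefers an object that no group of outsiders can defend. In the \textit{nested core}, the defending groups must in addition form one increasing sequence. Theorem~\ref{thm:main} shows that
\[
\emptyset\neq\text{nested core}\subseteq\text{defensible core}\subseteq\text{rectified strong core},
\]
and that both new solutions have all the properties in Zhang's theorem. The gain can be large. In a market with $3m+2$ agents, the rectified strong core has at least $2^m$ welfare profiles and the defensible core has at most $m+2$ (Example~\ref{ex:gap}).

Theorem~\ref{thm:main} also shows that the nested core is optimal. Some consistency across markets is needed for such a statement, since a solution could otherwise discard allocations arbitrarily. We call a nonempty solution \textit{extendable} if a group that has no use for the objects of outsiders may keep the welfare that the solution recommends to it in isolation. The rectified strong core is extendable (Proposition~\ref{prop:extend}). The nested core is the smallest extendable solution that is Pareto efficient and treats indifferent allocations alike. The defensible core is optimal in the same sense among cores defined by assigning control rights over objects (Proposition~\ref{prop:control}).

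We then turn to algorithms. Zhang proves that all outcomes of his generalized TTC lie in the rectified strong core, notes that the converse fails, and leaves open a characterization of his core. We show that, up to indifference, these outcomes are exactly the nested core (Proposition~\ref{prop:alg}). We also show that membership in the rectified strong core is coNP-complete, so no algorithm of this kind generates it unless $\mathrm{NP}=\mathrm{coNP}$. Membership is polynomial for the defensible core and NP-complete for the nested core (Proposition~\ref{prop:complexity}).

Finally, the new solutions connect several others. They contain the exclusion core, which we characterize. They are contained in the bargaining set, which is not comparable with the rectified strong core. Each of their allocations dominates, in terms of welfare, every allocation not indifferent to it.

Section~\ref{sec:prelim} presents the model. Section~\ref{sec:main} defines the two cores and establishes their optimality. Section~\ref{sec:alg} discusses computation, Section~\ref{sec:other} discusses other solutions, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

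\paragraph{Related literature}

The closest work is \cite{zhang}, from which we take the term ``self-sufficient.'' His sufficient condition for membership in the exclusion core is a precursor of our nests. He shows that his participation requirement is tight among those that only count an agent's indifferent objects and how many of them the coalition owns. There is no conflict with our results, because our conditions look at the preferences of outsiders.\footnote{An earlier version of that paper also considered a rectified form of the exclusion core. We compare with the current version. By Proposition~\ref{prop:alg}, the nested core is contained in any indifference-closed solution that contains all outcomes of generalized TTC, however that solution is defined.}

Two of our ideas have clear antecedents. The control of objects by coalitions comes from \cite{balbuzanov}. The answer to an objection by a group that reclaims its original welfare comes from the bargaining set of \cite{yilmaz}, who show that it contains the outcomes of TTC-type algorithms and may contain other allocations too. Our minimality result is similar in spirit to that of \cite{ehlers}, who obtains the competitive allocations as the minimal monotonic extension of the strong core. Competitive allocations, however, need not be efficient.

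Efficient versions of TTC for weak preferences are due to \cite{alcalde} and \cite{jaramillo}, and are unified by \cite{aziz} and \cite{saban}. \cite{kawase} gives a version that fixes indifference classes and postpones the choice of objects, as serial dictatorship does under weak preferences \citep{svensson}. Our existence proof uses a trading step of this familiar kind, and we claim no new mechanism. Our contribution is to identify the set of allocations these procedures generate, its stability, and its minimality.

On the strong core under indifferences, see \cite{wako91}, \cite{quint}, and, for partial orders, \cite{schlotter}. \cite{subiza} propose a nonempty setwise solution that is contained in the strong core whenever the latter is nonempty.

\section{Preliminaries}\label{sec:prelim}

\subsection{The housing market model}

A market $M=(I,O,\w,\succsim_I)$ consists of a finite set of agents $I$, a set of objects $O$, an endowment bijection $\w:I\to O$, and a complete and transitive preference $\succsim_i$ on $O$ for each agent. We write $\succ_i$ and $\sim_i$ for strict preference and indifference, and $\I_i(o)$ for the indifference class of $o$. A \textbf{coalition} is a nonempty set of agents. The \textbf{submarket} $M_A$ of a coalition $A$ has agents $A$, objects $\w(A)$, and the restricted preferences. Where convenient, a hat denotes an agent's endowment, so that $\hat x=\w(x)$.

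An \textbf{allocation} is a bijection $\mu:I\to O$. Its \textbf{cycles} are the cycles of the permutation $\w^{-1}\circ\mu$. Agent $i$ \textbf{envies} object $o$ at $\mu$ if $o\succ_i\mu(i)$. An allocation is \textbf{individually rational} if nobody envies his own endowment. It is \textbf{Pareto efficient} if no allocation makes someone better off and nobody worse off. Two allocations are \textbf{indifferent}, or have the same \textbf{welfare profile}, if every agent is indifferent between them. For $C\subseteq I$, let $C_{\sigma>\mu}=\{i\in C:\sigma(i)\succ_i\mu(i)\}$.

A \textbf{solution} $f$ selects a set of allocations $f(M)$ in every market. It is \textbf{Pareto efficient} if it selects only Pareto efficient allocations. It is \textbf{indifference-closed} if every allocation indifferent to a selected one is selected.

\subsection{Strong core, weak core, and rectified strong core}

\begin{definition}\label{def:old}
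A coalition $C$ \textbf{weakly blocks} $\mu$ via an allocation $\sigma$ if $\sigma(C)=\w(C)$, $\sigma(i)\succsim_i\mu(i)$ for all $i\in C$, and $C_{\sigma>\mu}\neq\emptyset$. It \textbf{strongly blocks} $\mu$ if, in addition, $C_{\sigma>\mu}=C$. It \textbf{rectification blocks} $\mu$ if it weakly blocks $\mu$ and
\begin{equation}\label{eq:rect}
\I_i(\mu(i))\subseteq\w(C)\quad\text{for every } i\in C\setminus C_{\sigma>\mu}.
\end{equation}
The \textbf{strong core}, the \textbf{weak core}, and the \textbf{rectified strong core} consist of the allocations that are not weakly, strongly, and rectification blocked, respectively.
\end{definition}

All three are indifference-closed and individually rational. Strong blocking implies rectification blocking, so the rectified strong core is contained in the weak core.

\begin{example}[Empty strong core]\label{ex:small}
Agents $1,2,3,4$ own $a,b,c,d$. Here and below, objects omitted from a ranking are worse than those listed.
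\[
\begin{array}{ccccc}
&1&2&3&4\\\hline
\w:&a&b&c&d\\\hline
\mu:&b&a&c&d\\
\sigma:&c&b&d&a
\end{array}
\qquad\qquad
\begin{array}{cccc}
\succsim_1&\succsim_2&\succsim_3&\succsim_4\\\hline
b,c&a&d&a\\
a&b&c&d
\end{array}
\]
The only individually rational and Pareto efficient allocations are $\mu$ and $\sigma$. The coalition $\{1,3,4\}$ weakly blocks $\mu$, and $\{1,2\}$ weakly blocks $\sigma$. So the strong core is empty. Both deviations violate \eqref{eq:rect} for agent $1$, and the rectified strong core is $\{\mu,\sigma\}$.
\end{example}

\section{Defensible core and nested core}\label{sec:main}

\subsection{Definitions and main result}

Fix an allocation $\mu$ and a set of agents $A$. A \textbf{substitute} for $A$ is a one-to-one map $\tau:A\to O$ with $\tau(i)\sim_i\mu(i)$ for all $i\in A$. The set $A$ is \textbf{self-sufficient} if it has a substitute with $\tau(A)=\w(A)$. An object is \textbf{indispensable} to $A$ if every substitute for $A$ uses it. Let $E_\mu(A)$, or simply $E(A)$, be the set of these objects. The empty set is self-sufficient, and $E(\emptyset)=\emptyset$.

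\begin{definition}\label{def:defensible}
At an allocation $\mu$, an object is \textbf{defended against} a coalition $C$ if it is indispensable to some self-sufficient coalition disjoint from $C$. The coalition $C$ \textbf{claim blocks} $\mu$ if each of its members envies an object that is not defended against $C$. The \textbf{defensible core} consists of the allocations that are not claim blocked.
\end{definition}

A claim blocking coalition contains no indifferent helpers, and it need not own the objects it claims. The burden is on the other agents to show that a claim would hurt a group that can stand on its own. Different claims may be answered by unrelated groups. The next definition requires the answers to be mutually consistent.

\begin{definition}\label{def:nested}
A \textbf{nest} for $\mu$ is a sequence of self-sufficient sets $\emptyset=A_0\subseteq A_1\subseteq\cdots\subseteq A_K=I$ such that, for every $k\geq1$, each member of $A_k\setminus A_{k-1}$ envies only objects in $E(A_{k-1})$. The \textbf{nested core} consists of the allocations that have a nest.
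\end{definition}

In Example~\ref{ex:small}, the sets $\{1,2\}$, $\{1,2,4\}$, $I$ form a nest for $\mu$, and the sets $\{1,3,4\}$, $I$ form a nest for $\sigma$. The sets in a nest need not trade among themselves under the allocation. It is enough that they could.

To state optimality, call an allocation $\tau$ of a submarket $M_A$ \textbf{settled} in $M$ if no one-to-one map $A\to O$ makes a member of $A$ better off than under $\tau$ and no member worse off. That is, $A$ could not improve on $\tau$ even if all other objects were given to it for free.

\begin{definition}
A solution $f$ is \textbf{extendable} if it is nonempty in every market and, whenever $\tau\in f(M_A)$ is settled in $M$, some $\mu\in f(M)$ satisfies $\mu(i)\sim_i\tau(i)$ for all $i\in A$.
\end{definition}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item In every market,
\[
\emptyset\neq\text{nested core}\subseteq\text{defensible core}\subseteq\text{rectified strong core}\subseteq\text{weak core}.
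\]
The nested core and the defensible core are Pareto efficient and indifference-closed, and both coincide with the strong core whenever the latter is nonempty.
\item The nested core is extendable, and it is contained in every solution that is Pareto efficient, indifference-closed, and extendable.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:main}, does not use Zhang's theorem. The following example shows how much the rectified strong core can be reduced. Appendix~\ref{app:complexity} gives markets in which the nested core is strictly smaller than the defensible core.

\begin{example}[An exponential gap]\label{ex:gap}
There are agents $p$ and $r$, and agents $x_g,y_g,z_g$ for $g=1,\ldots,m$.
\[
\begin{array}{ccccc}
\succsim_p&\succsim_r&\succsim_{x_g}&\succsim_{y_g}&\succsim_{z_g}\\\hline
\text{all objects}&\hat p&\hat y_g,\hat p&\hat x_g&\hat x_g,\hat p\\
&\hat r&\hat x_g&\hat z_g&\hat z_g\\
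&&&\hat y_g&
\end{array}
\]
For $S\subseteq\{1,\ldots,m\}$, define $\mu_S$ as follows. Agents $p$ and $r$ swap endowments. For $g\notin S$, agents $x_g$ and $y_g$ swap, and $z_g$ keeps his endowment. For $g\in S$, agents $x_g,y_g,z_g$ receive $\hat y_g,\hat z_g,\hat x_g$, respectively.

For $g\in S$, agents $x_g$ and $y_g$ could both obtain favorite objects by swapping. Condition \eqref{eq:rect} forbids this because $x_g$ is indifferent to $\hat p$, although $r$ needs that object. As a result, all $2^m$ allocations $\mu_S$ belong to the rectified strong core, and no two are indifferent. By contrast, every allocation in the defensible core gives $\hat x_g$ to $y_g$ for all $g$, and the defensible core has at most $m+2$ welfare profiles. Appendix~\ref{app:example} verifies these statements.
\end{example}

\subsection{The role of extendability}

Part (2) of Theorem~\ref{thm:main} is false if extendability is weakened to nonemptiness, even among solutions that have all the properties in part (1) and ignore the names of agents and objects. In Example~\ref{ex:small}, no relabeling turns $\mu$ into $\sigma$, since their cycles have different lengths. We may therefore delete either allocation from the nested core in that market and in its relabelings. The two resulting solutions are disjoint in that market, so no smallest solution exists.

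Extendability rules out such deletions. The swap between agents $1$ and $2$ is the only efficient allocation of their submarket, and they have no use for other objects. Extendability asks that it remain one of the possible outcomes when agents $3$ and $4$ arrive. It does not ask that it be the only one. The requirement is not special to the nested core.

\begin{proposition}\label{prop:extend}
The defensible core, the rectified strong core, and the set of Pareto efficient allocations in the weak core are extendable.
\end{proposition}

\subsection{Tightness of Definition \ref{def:defensible}}

The defensible core belongs to a natural family. A \textbf{control rule} assigns to each market, allocation $\mu$, and coalition $C$ a set of objects $\Omega(C)$. This set may depend in any way on $I$, $O$, $\w$, $\mu$, and $C$, but it depends on preferences only through the outsiders' indifference classes $\I_j(\mu(j))$, $j\notin C$. The \textbf{$\Omega$-core} consists of the allocations at which there is no coalition $C$ each of whose members envies an object in $\Omega(C)$.

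The rule $\Omega(C)=\w(C)$ gives the weak core. The strong core arises when $\Omega(C)$ is the smallest set that includes $\w(C)$ and contains $\w(j)$ whenever it meets $\I_j(\mu(j))$, for $j\notin C$.\footnote{In both cases, let each member of $C$ point to the owner of a controlled object that he envies. In the second case, let the other owners of controlled objects point along shortest chains of indifference toward $C$. A resulting cycle blocks in the sense of Definition~\ref{def:old}. Conversely, in a blocking coalition, take as $C$ the agents who gain.} The defensible core arises from the rule $\Omega^*$ that gives $C$ every object not defended against it. No acceptable rule gives coalitions more.

\begin{proposition}\label{prop:control}
If the $\Omega$-core is Pareto efficient, indifference-closed, and extendable, then $\Omega(C)\subseteq\Omega^*(C)$ for every market, allocation, and coalition. Hence the defensible core is the smallest $\Omega$-core with these three properties.
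\end{proposition}

\section{Finding and recognizing core allocations}\label{sec:alg}

\subsection{Trading algorithms}

The \textbf{generalized top trading cycles} (GTTC) algorithm of \cite{zhang} starts with every agent holding his endowment. Call a remaining agent \textit{satisfied} if he holds one of his favorites among the remaining objects. The following stages are repeated until nobody remains.

\begin{itemize}
\item \textbf{Departure}: As long as there is a group of satisfied agents that holds all of its members' favorite remaining objects, one such group leaves with its holdings.
\item \textbf{Pointing}: Each remaining agent points to a holder of one of his favorite remaining objects. The pointers are arbitrary, provided that some cycle contains an unsatisfied agent.
\item \textbf{Trading}: In every cycle that contains an unsatisfied agent, each member takes the object of the agent to whom he points.
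\end{itemize}

The \textbf{top-class trading cycles} (TCTC) mechanism of \cite{kawase} uses a priority order over agents. In a housing market it works as follows. It maintains a set $A$ of processed agents, initially empty, and a fixed indifference class for each of them. Self-sufficiency and indispensability refer to these classes. The \textit{top class} of $i\notin A$ is his best indifference class that contains an object outside $E(A)$. Agent $i$ points to the highest-priority $j\notin A$ such that $\w(A\cup\{j\})$ can be assigned to $A\cup\{i\}$, with $i$ receiving an object in his top class and each member of $A$ an object in his fixed class. One cycle is selected, and its members join $A$ with their top classes fixed. The outcome gives every agent an object in his fixed class.

Kawase proves that $A$ remains self-sufficient and that the final classes do not depend on which cycles are selected. He also proves that TCTC runs in polynomial time and is weakly group strategy-proof: no coalition can make all its members strictly better off by misreporting.

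\begin{proposition}\label{prop:alg}
The following are equivalent for an allocation $\mu$:
\begin{enumerate}
\item $\mu$ belongs to the nested core;
\item $\mu$ is indifferent to an outcome of GTTC;
\item $\mu$ is indifferent to the outcome of TCTC under some priority order.
\end{enumerate}
\end{proposition}

Thus every welfare profile in the nested core is attained by a weakly group strategy-proof mechanism that always selects from the nested core. Moreover, by Theorem~\ref{thm:main}, every Pareto efficient, indifference-closed, and extendable solution contains all outcomes of GTTC.

\subsection{Testing membership}

\begin{proposition}\label{prop:complexity}
Given a market and an allocation, deciding membership is
\begin{enumerate}
\item solvable in polynomial time for the defensible core;
\item coNP-complete for the rectified strong core, even if every indifference class has at most two objects;
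\item NP-complete for the nested core.
\end{enumerate}
\end{proposition}

Suppose that $\mathrm{NP}\neq\mathrm{coNP}$. By part (2), no polynomial-time algorithm with discretionary choices generates exactly the rectified strong core, even up to indifference, because its choices would certify membership. By part (3), the nested core is not the core of any blocking relation whose objections have polynomial size and can be checked in polynomial time. This is our reason for presenting two solutions. The nested core is the smallest one, while the defensible core has a simple blocking test.

\section{Other cooperative solutions}\label{sec:other}

\subsection{Exclusion core}

In the housing market version of \cite{balbuzanov}, a coalition $C$ controls the endowments of every cycle of $\mu$ that meets $C$. It \textbf{exclusion blocks} $\mu$ via $\sigma$ if all its members are better off and it controls $\mu(j)$ for every agent $j$ who is worse off. The \textbf{exclusion core} consists of the allocations that are not exclusion blocked. \cite{zhang} shows that it may be empty, and he gives a necessary condition and a different sufficient condition for membership. Nests give an exact condition.

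\begin{proposition}\label{prop:exclusion}
An allocation $\mu$ belongs to the exclusion core if and only if it has a nest with $\mu(A_k)=\w(A_k)$ for all $k$. In particular, the exclusion core is contained in the nested core.
\end{proposition}

The exclusion core therefore recognizes only groups that actually trade among themselves. Recognizing the groups that could do so restores existence.

\subsection{The von Neumann-Morgenstern stable set}

Under strict preferences, the TTC allocation weakly dominates every other allocation \citep{roth}. Under weak preferences, a stable set for weak domination may fail to exist \citep{wako07}. That notion requires the dominating coalition to receive its own endowments in the dominating allocation. In a game in characteristic function form, the coalition need only be able to secure the same welfare. Accordingly, say that $\mu$ \textbf{welfare dominates} $\sigma$ if some coalition that is self-sufficient at $\mu$ has no member who prefers $\sigma$ and at least one who prefers $\mu$.

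\begin{proposition}\label{prop:vnm}
Every allocation $\mu$ in the defensible core welfare dominates every allocation that is not indifferent to $\mu$. Hence the allocations indifferent to $\mu$ form a von Neumann-Morgenstern stable set for welfare domination, and such a set exists in every market.
\end{proposition}

\subsection{Bargaining set}

An allocation $\mu$ belongs to the \textbf{bargaining set} of \cite{yilmaz} if it is in the weak core and every weak blocking of it has a counter-blocking. Specifically, suppose that $C$ weakly blocks $\mu$ via $\sigma$. Here agents outside $C$ receive their endowments under $\sigma$ if their cycle of $\mu$ meets $C$, and otherwise keep their assignments. A counter-blocking is a coalition $C'$ that meets $C$ and weakly blocks $\sigma$ via an allocation that is indifferent to $\mu$ for all members of $C'$. \cite{zhang} shows that neither the bargaining set nor the rectified strong core contains the other.

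\begin{proposition}\label{prop:bargain}
The defensible core is contained in the bargaining set.
\end{proposition}

The defensible core is thus a common refinement of the two. It can be exponentially smaller than their intersection, because all the allocations $\mu_S$ of Example~\ref{ex:gap} also belong to the bargaining set (Appendix~\ref{app:example}).

\section{Conclusion}\label{sec:conclusion}

The properties that recommend the rectified strong core survive a substantial refinement. Among Pareto efficient, indifference-closed, and extendable solutions, the refinement ends at the nested core, which is also the set of allocations that generalized TTC can reach, up to indifference. Among such solutions defined by control rules, it ends at the defensible core. Without a condition linking different markets, there is no smallest solution.

Self-sufficiency and indispensability can be defined in any exchange economy. Our existence proof, however, relies on unit demand. It remains open whether analogous cores are nonempty for useful classes of markets in which agents consume several objects.

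\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Whether $A$ is self-sufficient, and the set $E(A)$, depend on $\mu$ only through the indifference classes $\I_i(\mu(i))$ for $i\in A$. We use the following immediate facts throughout: $E(A)\subseteq\mu(A)$; $E(A)\subseteq E(A')$ if $A\subseteq A'$; and $E(A)\subseteq\w(A)$ if $A$ is self-sufficient. In particular, repeated sets can be deleted from a nest.

Write $i\to k$ if $\mu(k)\sim_i\mu(i)$. Let $R(j)$ be the set of agents reachable from $j$ by such arrows, including $j$. The first lemma is a standard fact about alternating paths.

\begin{lemma}\label{lem:reach}
We have $\mu(j)\in E(A)$ if and only if $R(j)\subseteq A$. Consequently, $\mu(j)\in E(A)$ implies $\I_j(\mu(j))\subseteq E(A)$.
\end{lemma}

\begin{proof}
If $R(j)\subseteq A$, every substitute maps $R(j)$ into $\mu(R(j))$, and therefore onto it. Otherwise, take a shortest path $j=j_0\to\cdots\to j_t$ with $j_t\notin A$, where $t\geq0$. Give $\mu(j_{s+1})$ to $j_s$ for $s<t$, and leave the other members of $A$ as they are. This substitute omits $\mu(j)$. The last assertion holds because $j\to k$ implies $R(k)\subseteq R(j)$.
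\end{proof}

\begin{lemma}\label{lem:rect}
If $C$ rectification blocks $\mu$ via $\sigma$, then $C_{\sigma>\mu}$ claim blocks $\mu$.
\end{lemma}

\begin{proof}
Let $A$ be disjoint from $C_{\sigma>\mu}$, and let $\tau$ be a substitute for $A$ with $\tau(A)=\w(A)$. By \eqref{eq:rect}, $\tau(A\cap C)\subseteq\w(C)\cap\w(A)$. So $\tau(A\cap C)=\w(A\cap C)$, and hence $\tau(A\setminus C)=\w(A\setminus C)$. The latter set is disjoint from $\sigma(C)=\w(C)$. Therefore the map that equals $\sigma$ on $A\cap C$ and $\tau$ on $A\setminus C$ is a substitute for $A$. It omits $\sigma(j)$ for every $j\in C_{\sigma>\mu}$. Thus none of these objects is defended against $C_{\sigma>\mu}$.
\end{proof}

\begin{lemma}\label{lem:counter}
Let $\mu$ belong to the defensible core, and let $\sigma$ be an allocation not indifferent to $\mu$. Then some coalition $A$ that is self-sufficient at $\mu$ has no member who prefers $\sigma$ and at least one who prefers $\mu$. If $I_{\sigma>\mu}\neq\emptyset$, we can also ensure that $\sigma(j)\in\w(A)$ for some $j\in I_{\sigma>\mu}$.
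\end{lemma}

\begin{proof}
If $I_{\sigma>\mu}=\emptyset$, take $A=I$. Otherwise, since $I_{\sigma>\mu}$ does not claim block $\mu$, there are $j\in I_{\sigma>\mu}$ and a self-sufficient $A$ disjoint from $I_{\sigma>\mu}$ with $\sigma(j)\in E(A)\subseteq\w(A)$. The restriction of $\sigma$ to $A$ omits $\sigma(j)$, so it is not a substitute. As no member of $A$ prefers $\sigma$, some member prefers $\mu$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $A\subseteq I$, and let $\tau$ be a bijection from $A$ to $\w(A)$. There are an allocation $\mu$, indifferent to $\tau$ on $A$, and self-sufficient sets $A=D_0\subseteq D_1\subseteq\cdots\subseteq D_L=I$ such that each member of $D_\ell\setminus D_{\ell-1}$ envies only objects in $E_\mu(D_{\ell-1})$. No coalition disjoint from $A$ claim blocks $\mu$.
\end{lemma}

\begin{proof}
Suppose that $A\neq I$. Let $\nu$ equal $\tau$ on $A$ and $\w$ elsewhere, and let $V=\{i:\nu(i)\notin E_\nu(A)\}$. Then $V\supseteq I\setminus A$. Each $i\notin A$ points to the holder of one of his favorite objects in $O\setminus E_\nu(A)$. By Lemma~\ref{lem:reach}, each $i\in V\cap A$ has a path of arrows at $\nu$ leading out of $A$. He points to the next agent on a shortest such path, and that agent is in $V$.

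There is a cycle $Z$ of pointers in $V$. It contains an agent outside $A$, because a pointer from a member of $A$ reduces the distance to $I\setminus A$. Trade along $Z$, and put $D_1=A\cup Z$. The set $D_1$ holds $\w(D_1)$, members of $A$ remain indifferent, and new members envy only objects in $E_\nu(A)$. Repeat with $D_1$ in place of $A$ until all agents are included. Later steps preserve the welfare of agents already included, so the final allocation $\mu$ has the required sequence.

Now let $C$ be disjoint from $A$, and let $\ell\geq1$ be the first index with $D_\ell\cap C\neq\emptyset$. A member of $D_\ell\cap C$ envies only objects in $E(D_{\ell-1})$, and these are defended against $C$.
\end{proof}

\begin{lemma}\label{lem:settled}
Let $\tau$ be an allocation of $M_A$ that is settled in $M$. Every object $o\in O$ envied by a member of $A$ lies in $E_\tau(A)\subseteq\w(A)$, where indispensability is taken in $M$. If such an object is indispensable to $A'\subseteq A$ in $M_A$, it is indispensable to $A'$ in $M$.
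\end{lemma}

\begin{proof}
If $i\in A$ envies $o$ and some substitute for $A$ omits $o$, then moving $i$ to $o$ in that substitute contradicts that $\tau$ is settled. So $o=\tau(j)\in E_\tau(A)$ for some $j\in A$. Extend $\tau$ by $\w$ outside $A$. By Lemma~\ref{lem:reach}, the set $R(j)$ computed in $M$ lies in $A$, so it equals the set $R(j)$ computed in $M_A$. Now apply Lemma~\ref{lem:reach} to $A'$ in both markets.
\end{proof}

We now prove the theorem.

\medskip
(\textbf{Nonemptiness and inclusions}) Lemma~\ref{lem:grow} with $A=\emptyset$ gives an allocation with a nest. Suppose that $\mu$ has a nest, and let $C$ be a coalition. If $A_k$ is the first set of the nest that meets $C$, a member of $A_k\cap C$ envies only objects in $E(A_{k-1})$. So $C$ does not claim block $\mu$, and the nested core lies in the defensible core. By Lemma~\ref{lem:rect}, the defensible core lies in the rectified strong core, and hence in the weak core.

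\medskip
(\textbf{Efficiency and the strong core}) Both new cores are indifference-closed, since their definitions depend only on the welfare profile. Lemma~\ref{lem:counter} shows that they are Pareto efficient. Let $\sigma$ be in the strong core and $\mu$ in the defensible core. If they were not indifferent, the coalition of Lemma~\ref{lem:counter} would weakly block $\sigma$. So they are indifferent. When the strong core is nonempty, all three cores are nonempty and indifference-closed, and therefore they coincide.

\medskip
(\textbf{Extendability}) Let $\tau$ belong to the nested core of $M_A$ and be settled in $M$. Take $\mu$ and $D_0,\ldots,D_L$ from Lemma~\ref{lem:grow}. The sets of a nest for $\tau$ in $M_A$ are self-sufficient at $\mu$. By Lemma~\ref{lem:settled}, they satisfy the envy condition of Definition~\ref{def:nested} in $M$ as well. Appending $D_1,\ldots,D_L$ gives a nest for $\mu$.

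\medskip
(\textbf{Minimality}) Let $f$ be Pareto efficient, indifference-closed, and extendable. We use induction on $|I|$. Let $\mu$ have a strictly increasing nest $A_0,\ldots,A_K$, and put $A=A_{K-1}$. We first find $\nu\in f(M)$ that is indifferent to $\mu$ on $A$. If $A=\emptyset$, any $\nu\in f(M)$ will do.

Otherwise, let $\tau$ be a substitute for $A$ with $\tau(A)=\w(A)$. Passing from $M$ to $M_A$ only removes substitutes, so indispensable objects remain indispensable. Thus $A_0,\ldots,A_{K-1}$ is a nest for $\tau$ in $M_A$, and $\tau\in f(M_A)$ by induction.

To see that $\tau$ is settled, let $\rho:A\to O$ be one-to-one and make no member worse off. If $\rho$ is a substitute on $A_{k-1}$, where $k<K$, it assigns all of $E(A_{k-1})$ to $A_{k-1}$. Then no member of $A_k\setminus A_{k-1}$ receives an object that he envies, so $\rho$ is a substitute on $A_k$. Starting from $A_0=\emptyset$, we conclude that $\rho$ makes no member of $A$ better off. Extendability now gives the desired $\nu$.

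Since $\nu$ is a substitute on $A$, it assigns all of $E_\mu(A)$ to $A$. Agents outside $A$ envy only these objects at $\mu$, so nobody prefers $\nu$ to $\mu$. As $\nu$ is Pareto efficient, the two allocations are indifferent. Hence $\mu\in f(M)$. \qed

\section{Proofs of Propositions \ref{prop:extend} and \ref{prop:control}}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
All three solutions contain the nested core and so are nonempty. Let $\tau$ be selected in $M_A$ and settled in $M$, and take $\mu$ from Lemma~\ref{lem:grow}. We show that $\mu$ is selected in $M$. Write $E=E_\mu(A)=E_\tau(A)$.

(\textbf{Defensible core}) Suppose that $C$ claim blocks $\mu$. By Lemma~\ref{lem:grow}, $C$ meets $A$. Since $C\cap A$ does not claim block $\tau$ in $M_A$, one of its members envies in $M_A$ only objects that are indispensable there to self-sufficient subsets of $A\setminus C$. By Lemma~\ref{lem:settled}, he envies no other object in $M$, and the same subsets defend these objects in $M$. This is a contradiction.

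(\textbf{Rectified strong core}) Suppose that $C$ rectification blocks $\mu$ via $\sigma$. By Lemmas~\ref{lem:rect} and~\ref{lem:grow}, $C_{\sigma>\mu}$ meets $A$. For $i\in C\cap A$, let $\sigma'(i)=\sigma(i)$ if $\sigma(i)\in E$, and let $\sigma'(i)=\tau(i)$ otherwise. In the second case, Lemma~\ref{lem:settled} shows that $i$ is not better off, so $\sigma(i)\sim_i\tau(i)$. Then $\tau(i)\notin E$ by Lemma~\ref{lem:reach}, applied to $\tau$ extended by $\w$, and $\tau(i)\in\w(C)$ by \eqref{eq:rect}. Thus $\sigma'$ is one-to-one, takes values in $\w(C\cap A)$, and is indifferent to $\sigma$ on $C\cap A$. Condition \eqref{eq:rect} passes to $M_A$. So $C\cap A$ rectification blocks $\tau$, a contradiction.

(\textbf{Efficient weak core allocations}) If $\sigma$ is a Pareto improvement on $\mu$, then $I$ rectification blocks $\mu$ via $\sigma$. By Lemmas~\ref{lem:rect} and~\ref{lem:grow}, some member of $A$ gains, contradicting that $\tau$ is settled. If $C$ strongly blocks $\mu$, the same lemmas show that $C$ meets $A$. By Lemma~\ref{lem:settled}, the members of $C\cap A$ receive objects in $\w(C\cap A)$. So they strongly block $\tau$, a contradiction.
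\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Suppose that, at some $M$, $\mu$, and $C$, an object $o\in\Omega(C)$ is indispensable to a self-sufficient coalition $A$ disjoint from $C$. Then $o\in\mu(A)$, so $o\notin\mu(C)$. Change preferences as follows. Each $j\notin C$ ranks the class $\I_j(\mu(j))$ strictly above all other objects. Each $i\in C$ ranks $o$ first and $\mu(i)$ second, strictly above the rest.

The outsiders' classes are unchanged. So $\Omega(C)$ and $E(A)$ are unchanged, and $A$ is still self-sufficient. In the new market, $\emptyset,A,I$ is a nest for $\mu$. By Theorem~\ref{thm:main}, $\mu$ belongs to the $\Omega$-core. But every member of $C$ envies $o\in\Omega(C)$, a contradiction.

Hence $\Omega(C)\subseteq\Omega^*(C)$ always holds, and the $\Omega$-core contains the defensible core. The latter has the three properties by Theorem~\ref{thm:main} and Proposition~\ref{prop:extend}.
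\end{proof}

\section{Proof of Proposition \ref{prop:alg}}

(\textbf{2 implies 1}) Let GTTC produce $\mu$, with groups $G_1,\ldots,G_K$ departing in this order. Let $A_k$ consist of $G_1\cup\cdots\cup G_k$ and all agents who trade before $G_k$ departs. When $G_k$ departs, everyone outside $A_k$ holds his own endowment. So $A_k$ holds $\w(A_k)$, counting the objects taken by departed agents. An agent who has traded remains satisfied and keeps the same welfare. Thus $A_k$ is self-sufficient at $\mu$.

Put $G=G_1\cup\cdots\cup G_{k-1}$. Members of $A_k$ envy only objects in $\mu(G)$. By the departure rule, $\I_i(\mu(i))\subseteq\mu(G)$ for every $i\in G$. Lemma~\ref{lem:reach} gives $\mu(G)\subseteq E(A_{k-1})$. So the sets $A_k$ form a nest.

\medskip
(\textbf{1 implies 2}) Regard each state of GTTC as a market in which the current holdings are the endowments. We use induction on the number of agents plus the number of unsatisfied agents. Let $\mu$ have a nest $(A_k)$. By Theorem~\ref{thm:main}, $\mu$ is individually rational, so it gives each satisfied agent a favorite object.

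\textit{Case 1: some group $G$ can depart.} Members of $G$ receive favorites under $\mu$, and all their favorites lie in $\w(G)$. So $\mu(G)=\w(G)$, and $\mu$ is indifferent to $\w$ on $G$. If $G=I$, we are done. Otherwise, a substitute mapping $A_k$ onto $\w(A_k)$ maps $A_k\cap G$ onto $\w(A_k\cap G)$. Hence $A_k\setminus G$ is self-sufficient. Any substitute for $A_k\setminus G$ in $M_{I\setminus G}$ extends to one for $A_k$ by giving the members of $A_k\cap G$ their endowments. So every object of $E(A_k)\setminus\w(G)$ is indispensable to $A_k\setminus G$ in that submarket. The sets $A_k\setminus G$ therefore form a nest for the restriction of $\mu$. Let $G$ depart, and apply the induction hypothesis.

\textit{Case 2: no group can depart.} Draw an arc from each agent to every owner of one of his favorites. Let $W$ be a strongly connected component with no outgoing arc. It has an unsatisfied member, since otherwise it could depart. Let $A_k$ be the first set of the nest that contains an unsatisfied member of $W$.

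For $\ell<k$, the members of $A_\ell\cap W$ are satisfied, and their favorites lie in $\w(W)$. As in Case 1, it follows that $A_\ell\setminus W$ is self-sufficient.

We claim that $E(A_{k-1})\cap\w(W)=\emptyset$. Consider a substitute for $A_{k-1}$ in which $A_{k-1}\setminus W$ uses its own endowments and each member of $A_{k-1}\cap W$ keeps his endowment. It omits $\w(j)$ for $j\in W\setminus A_{k-1}$. For $j\in W\cap A_{k-1}$, take a shortest path in $W$ from $j$ to $W\setminus A_{k-1}$, which is nonempty. Shifting objects along this path gives a substitute that omits $\w(j)$. This proves the claim.

Members of $A_k\cap W$ therefore envy no object in $\w(W)$, so $\mu$ gives them favorites. A substitute mapping $A_k$ onto $\w(A_k)$ must then permute the endowments of $A_k\cap W$. Let $Z_W$ be a cycle of this permutation that contains an unsatisfied agent. Every member of $Z_W$ obtains a favorite by trading along it.

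After this trade, $(A_\ell)$ is still a nest for $\mu$ with respect to the new endowments. Envy and indispensability do not depend on endowments, so only self-sufficiency needs checking. For $\ell\geq k$, we have $Z_W\subseteq A_\ell$, and the set of objects owned by $A_\ell$ is unchanged. For $\ell<k$, the set $A_\ell\setminus W$ is still self-sufficient, and each member of $A_\ell\cap W$ still owns a favorite.

The trade does not affect the other components without outgoing arcs. We can therefore treat these components one after another, obtaining disjoint cycles $Z_W$ whose joint execution preserves the nest. Every agent has a path to one of these cycles. Let their members point along them, and let everyone else point along a shortest path to their union. Exactly these cycles form, so this is a valid step of GTTC. It reduces the number of unsatisfied agents, and the induction hypothesis applies.

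\medskip
(\textbf{3 implies 1}) The successive sets of processed agents are self-sufficient. By the definition of the top class, they form a nest.

\medskip
(\textbf{1 implies 3}) Given a nest for $\mu$, give the highest priorities to $A_1$, the next ones to $A_2\setminus A_1$, and so on. Suppose that the processed set satisfies $A_{k-1}\subseteq A\subsetneq A_k$ and that its fixed classes are those of $\mu$. Let $i\in A_k\setminus A$. He envies only objects in $E(A)$, and $\mu(i)\notin E(A)$. So his top class is $\I_i(\mu(i))$.

Take substitutes $\tau:A\to\w(A)$ and $\rho:A_k\to\w(A_k)$. Start from $\tau$ and give $\rho(i)$ to $i$. If this displaces a member of $A$, give that member his object under $\rho$, and continue. Since $\tau$ and $\rho$ are one-to-one and $i\notin A$, nobody is displaced twice. The process ends by using $\w(j)$ for some $j\in A_k\setminus A$. Thus $j$ is an eligible target for $i$, and by the choice of priorities $i$ points into $A_k\setminus A$.

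Hence $A_k\setminus A$ contains a cycle, and processing it fixes the classes of $\mu$ for its members. Continuing in this way fixes the classes of $\mu$ for everyone. By Kawase's order independence, this is the result of TCTC. \qed

\section{Proof of Proposition \ref{prop:complexity}}\label{app:complexity}

(\textbf{Defensible core}) By Lemma~\ref{lem:reach}, $\mu(j)$ is defended against $C$ if and only if some self-sufficient set $A$ satisfies $R(j)\subseteq A\subseteq I\setminus C$. Equivalently, $R(j)\cap C=\emptyset$ and there is a bijection from $I\setminus C$ to $\w(I\setminus C)$ that gives each $i$ an object in $\I_i(\mu(i))$ or, if $i\notin R(j)$, his endowment. Indeed, given $A$, let the other outsiders keep their endowments. Given the bijection, let $A$ consist of the agents who receive an object in $\I_i(\mu(i))$. So the test is a bipartite matching problem.

Start with $C=I$. As long as some member envies only objects defended against $C$, delete him. An object defended against $C$ is defended against every subcoalition of $C$. Hence no member of a claim blocking coalition is ever deleted. If the final set is nonempty, it claim blocks $\mu$. So $\mu$ is in the defensible core exactly when the final set is empty.

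\medskip
For the other two parts we reduce from 3-SAT \citep{karp}. For each agent we specify the class $\I_i(\mu(i))$ and the objects he envies. Envied objects are ranked strictly above this class, and all other objects strictly below it, with no further ties.

\medskip
(\textbf{Rectified strong core}) A blocking coalition and allocation certify non-membership, so the problem is in coNP.

Given a formula with clauses $1,\ldots,m$, construct a directed graph on a set $V$. It has a vertex $r$ and a vertex $(c,\ell)$ for each literal $\ell$ of each clause $c$. These form a ring of layers: arcs go from $r$ to every $(1,\ell)$, from every $(c,\ell)$ to every $(c+1,\ell')$, and from every $(m,\ell)$ to $r$. For each variable $x$ there are further vertices $x,\neg x,z_x$, with arcs in both directions between $z_x$ and each of $x,\neg x$. Define $g(c,\ell)=\ell$, $g(z_x)=r$, and $g(u)=u$ for every other vertex.

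Call a nonempty $U\subseteq V$ \textit{good} if $g(U)\subseteq U$ and there is a permutation $\pi$ of $U$ such that every $(u,\pi(u))$ is an arc. A good set exists if and only if the formula is satisfiable. Given a satisfying assignment, take $r$, one vertex $(c,\ell)$ with $\ell$ true for each clause, all true literals, and all $z_x$. Conversely, a good set meets the ring, because containing a literal forces it to contain some $z_x$, and containing $z_x$ forces it to contain $r$. It therefore contains some $(c,\ell)$ for every $c$, and with it the literal $\ell$. It cannot contain both $x$ and $\neg x$, since $\pi$ would send both to $z_x$.

Fix a cyclic order $u\mapsto u^+$ on $V$. Create four agents for each $u\in V$:
\[
\begin{array}{cccc}
\text{agent}&\text{assignment}&\text{indifference class}&\text{envied objects}\\\hline
s_u&\hat e_u&\hat e_u,\ \hat e_{g(u)}&\text{none}\\
e_u&\hat p_u&\hat p_u&\hat s_v\text{ for each arc }(u,v)\\
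p_u&\hat q_u&\hat q_u,\ \hat p_{u^+}&\text{none}\\
q_u&\hat s_u&\hat s_u&\text{none}
\end{array}
\]
If $U$ is good, the coalition $\{s_u,e_u:u\in U\}$ rectification blocks this allocation by giving $\hat e_u$ to $s_u$ and $\hat s_{\pi(u)}$ to $e_u$.

Conversely, let $C$ be a rectification blocking coalition. Only $e$-agents can gain, so some $e$-agent in $C$ receives an object $\hat s_v$. If $C$ contained a $p$-agent, \eqref{eq:rect} would force it to contain all $p$-agents and all $q$-agents. Then $q_v$ would need $\hat s_v$, which is impossible. So $C$ has no $p$-agent. It has no $q$-agent either, since only $p_u$ would accept $\hat q_u$.

Let $U=\{u:s_u\in C\}$ and $U'=\{u:e_u\in C\}$. In the deviation, $s$-agents receive endowments of $e$-agents, and $e$-agents receive endowments of $s$-agents along arcs. So $|U|=|U'|>0$. Condition \eqref{eq:rect} gives $U\cup g(U)\subseteq U'$. Hence $U=U'$, and this set is good. The allocation is therefore in the rectified strong core exactly when the formula is unsatisfiable.

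\medskip
(\textbf{Nested core}) A strictly increasing nest has at most $|I|+1$ sets and can be checked by matching and Lemma~\ref{lem:reach}. So the problem is in NP.

For each variable $x$, create agents $v_x,w_x$ and agents $a_\ell,b_\ell$ for $\ell\in\{x,\neg x\}$. For each clause $c$, create agents $h_c,d_c$ and an agent $t_{c,\ell}$ for each $\ell\in c$.
\[
\begin{array}{ccc}
\text{agent}&\text{indifference class}&\text{envied objects}\\\hline
a_\ell&\hat b_\ell&\text{none}\\
b_x,\ b_{\neg x}&\hat v_x,\ \hat w_x&\text{none}\\
v_x&\hat a_x,\ \hat a_{\neg x}&\text{none}\\
w_x&\hat a_x,\ \hat a_{\neg x}&\hat d_c\text{ for every }c\\
h_c&\hat d_c&\text{none}\\
d_c&\hat t_{c,\ell}\text{ for every }\ell\in c&\text{none}\\
t_{c,\ell}&\hat h_c,\ \hat t_{c,\ell}&\hat b_\ell
\end{array}
\]
The allocation $\mu$ has the cycles $(a_x,b_x,v_x)$ and $(a_{\neg x},b_{\neg x},w_x)$ for each $x$, and one cycle $(h_c,d_c,t_{c,\ell})$ for each $c$, with $\ell\in c$ arbitrary. Each agent in a cycle receives the endowment of the next. The other $t$-agents keep their endowments. By Lemma~\ref{lem:reach}, $\hat b_\ell\in E(A)$ if and only if $a_\ell\in A$, and $\hat d_c\in E(A)$ if and only if $h_c\in A$.

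Given a satisfying assignment, let $A_1$ contain all $v_x$, together with $a_\ell,b_\ell$ for every true literal $\ell$. Obtain $A_2$ by adding, for each clause, $h_c$, $d_c$, and one $t_{c,\ell}$ with $\ell$ true. Obtain $A_3$ by adding all remaining $a$-, $b$-, and $w$-agents, and let $A_4=I$. This is a nest.

Conversely, given a nest, let $A_k$ be its last set containing no $w$-agent. Since $A_{k+1}$ contains a $w$-agent, $A_k$ contains every $h_c$. By self-sufficiency, it contains $d_c$ and some $t_{c,\ell}$ for every $c$. That agent envies $\hat b_\ell$, so $a_\ell\in A_k$. If $A_k$ contained both $a_x$ and $a_{\neg x}$, self-sufficiency would force it to contain $b_x$ and $b_{\neg x}$, and then $w_x$. So the literals $\ell$ with $a_\ell\in A_k$ are consistent and satisfy every clause. \qed

\medskip
In the last construction, $\mu$ belongs to the defensible core for every formula. A claim blocking coalition could contain only $t$-agents and $w$-agents. It contains no $t_{c,\ell}$, because $\{a_\ell,b_\ell,v_x\}$ defends $\hat b_\ell$, where $x$ is the variable of $\ell$. It then contains no $w$-agent, because $\{h_c,d_c,t_{c,\ell}\}$ defends $\hat d_c$. Any unsatisfiable formula therefore gives a market in which the nested core is strictly smaller than the defensible core.

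\section{Proofs of Propositions \ref{prop:exclusion}, \ref{prop:vnm}, and \ref{prop:bargain}}

\begin{proof}[Proof of Proposition \ref{prop:exclusion}]
(\textbf{If}) Suppose that $C$ exclusion blocks $\mu$ via $\sigma$. Let $A_k$ be the first set of the nest that meets $I_{\sigma>\mu}$, and take $j\in A_k\cap I_{\sigma>\mu}$. Then $\sigma(j)\in E(A_{k-1})$, so some member of $A_{k-1}$ is worse off. But $A_{k-1}$ is a union of cycles of $\mu$ and is disjoint from $C$. So $C$ does not control that member's object, a contradiction.

(\textbf{Only if}) Let $\mu$ be in the exclusion core, and let $A\neq I$ be a possibly empty union of its cycles. It suffices to find a cycle outside $A$ whose members envy only objects in $E(A)$, since adding such cycles one at a time builds the nest.

Suppose that there is none. Form a graph whose nodes are the cycles of $\mu$ outside $A$ and the agents $i\in A$ with $\mu(i)\notin E(A)$. In each cycle node, choose a representative and an object outside $E(A)$ that he envies. Each agent node represents itself and chooses the object of the next agent on a shortest path of arrows out of $A$, which exists by Lemma~\ref{lem:reach}. Each node points to the node that holds its chosen object.

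Take a directed cycle of this graph. It includes a cycle node, because pointers from agent nodes reduce the distance to $I\setminus A$. Give every representative on it his chosen object. These objects are distinct, as they come from distinct nodes. Give the vacated objects to the displaced agents who are not representatives, and leave everyone else unchanged. Let $C$ consist of the representatives of the cycle nodes involved. Its members are better off, and anyone worse off belongs to a cycle of $\mu$ that meets $C$. So $C$ exclusion blocks $\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vnm}]
The first assertion is Lemma~\ref{lem:counter}, and it gives external stability. Internal stability holds because indifferent allocations do not welfare dominate one another. Existence follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bargain}]
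Let $\mu$ be in the defensible core, and hence in the weak core. Suppose that $C$ weakly blocks it via $\sigma$, with outsiders treated as in the definition of the bargaining set. Since $\mu$ is individually rational, $I_{\sigma>\mu}\subseteq C$. Take $A$ and $j$ from Lemma~\ref{lem:counter}. Then $A$ weakly blocks $\sigma$ by using its endowments to restore its welfare under $\mu$. It meets $C$ because $\sigma(j)\in\w(A)\cap\w(C)$.
\end{proof}

\section{Details of Example \ref{ex:gap}}\label{app:example}

(\textbf{Rectified strong core}) Each $\mu_S$ is Pareto efficient. In any allocation that hurts nobody, $r$ keeps $\hat p$, so $\hat x_g$ stays with its holder for every $g$. The only agents who could gain are $y_g$ and $z_g$, and they need $\hat x_g$ or $\hat p$.

Suppose that $C$ rectification blocks $\mu_S$. If $p\in C$, then \eqref{eq:rect} gives $C=I$, contradicting efficiency. So $p\notin C$. No $x_g$ can gain, and each is indifferent to $\hat p$, so \eqref{eq:rect} excludes him as well. Then $C$ owns no envied object, a contradiction.

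\medskip
(\textbf{Bargaining set}) By the above, $\mu_S$ is in the weak core. Let $C$ weakly block it via $\sigma$. If $\sigma(r)\neq\hat p$, then $r\notin C$ and $p\in C$, and $\{p,r\}$ is a counter-blocking.

If $\sigma(r)=\hat p$, some member of $C$ gains by receiving an object $\hat x_g$. Then $x_g\in C$, and he must receive $\hat y_g$, so $y_g\in C$. If $g\notin S$, agent $y_g$ must keep $\hat x_g$, and nobody gains from that object. So $g\in S$, the agent who gains is $y_g$, and $z_g$ is worse off. The coalition $\{z_g,x_g,p\}$ is then a counter-blocking, with assignments $\hat x_g,\hat p,\hat z_g$, respectively.

\medskip
(\textbf{Defensible core}) Let $\mu$ be in the defensible core, and suppose that $\mu(y_g)\neq\hat x_g$. Agent $x_g$ receives a favorite object, since otherwise $\{x_g,y_g\}$ strongly blocks $\mu$. As $\{y_g\}$ does not claim block $\mu$, the object $\hat x_g$ is indispensable to a self-sufficient coalition $A$ with $y_g\notin A$. In particular, $x_g\in A$.

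Take a substitute onto $\w(A)$. It gives $\hat p$ to $x_g$, because $\hat y_g\notin\w(A)$. By individual rationality, it gives $\hat x_g$ to $z_g$ or to $p$. Give that agent $\hat p$ instead, and give $\hat y_g$ to $x_g$. The result is a substitute that omits $\hat x_g$, a contradiction.

So every $y_g$ receives $\hat x_g$, and by individual rationality every $x_g$ receives a favorite. Each of $r,z_1,\ldots,z_m$ receives either his endowment or $\hat p$. The welfare profile is determined by which of them, if any, receives $\hat p$. This leaves at most $m+2$ profiles.

\end{document}
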